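\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tZ}{\widetilde{\mathbb Z}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sset}{\mathsf{sSet}_*}
\newcommand{\sAb}{\mathsf{sAb}}
\newcommand{\coalg}{\mathsf{coAlg}_{\K}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cof}{\mathcal C}
\newcommand{\Fib}{\mathcal F}
\newcommand{\WE}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\RLP}{RLP}
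\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

\title[Coalgebras over simplicial comonads]
{A short route to the homotopy theory of coalgebras over simplicial comonads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hess and K\k{e}dziorek constructed a model structure on the coalgebras over the
comonad of a simplicial Quillen adjunction. For three adjunctions out of pointed
simplicial sets, they showed that the comparison adjunction has invertible derived
counit, and that its derived unit is a weak equivalence at $1$-connected objects.
We give short proofs of these theorems in the same generality. Each factorization
is a terminal object, and its lifting property comes from one pushout. Postnikov
towers give way to one attachment of $2$-cells, which shows that every
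$1$-connected Kan complex already determines a fibrant coalgebra. We also show that
the derived unit for the free abelian comonad is the Bousfield--Kan completion map
exactly at the $\Z$-good simplicial sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Quillen pair $L:\sN\rightleftarrows\sM:R$ determines a comonad $\K$ on $\sM$, and
$L$ factors through the category of $\K$-coalgebras:
\[
\sN\xrightarrow{\ \Can\ }\coalg\xrightarrow{\ U\ }\sM .
\]
To measure how much of a homotopy type $X$ is retained by the coalgebra $\Can X$,
one wants a model structure on $\coalg$ whose cofibrations and weak equivalences are
created by $U$. One can then examine the derived unit and counit of $\Can$ and its
right adjoint $V$.

Hess and K\k{e}dziorek \cite{HK} carried out both steps. Their general theorem
provides the model structure when the adjunction is simplicial, the model categories
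are accessible, and all coalgebras have cofibrant underlying objects. They applied
it to the reduced free abelian group functor, to iterated suspension, and to the
suspension spectrum functor. In each case $\Can$ is an equivalence of categories,
the derived counit is an isomorphism, and the derived unit is a weak equivalence on
$1$-connected simplicial sets. We reprove the general theorem as
Theorem~\ref{thm:existence}, and the results on the examples as
Theorems~\ref{thm:comonadic} and~\ref{thm:unit}.

The existence proof in \cite{HK} invokes the Acyclicity Theorem of \cite{HKRS},
which extends work of Makkai and Rosick\'y \cite{MR}. Its proof was corrected and
streamlined by Garner, K\k{e}dziorek and Riehl \cite[\S2]{GKR}, building on
\cite{BG}, and theirs is the argument closest to ours. We take from it the notion
of a cleavage and the observation that cleavages extend along maps of the left
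class. In \cite{GKR} one forms a bipullback of categories of cloven arrows,
constructs a right adjoint to its forgetful functor, proves that the counit is
invertible on domains, and builds a retraction for the right factor, from which the
lifting property is deduced. We bypass these four steps by fixing the map to be
factored and pushing out the lifting problem itself. Our only set-theoretic input is
the accessibility of inserters and equifiers, which is already what shows that
$\coalg$ is locally presentable \cite[Appendix~A]{CR}. The paper \cite{GKR} also
treats right liftings and the accessibility of the lifted structures, which are not
needed here. For acyclicity we use Quillen's cylinder argument, as does
\cite[\S2.2]{HKRS}.

For the examples, \cite{HK} builds fibrant replacements from principal Postnikov
towers, realizing the stages through each right adjoint in turn. We show instead
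that $\Can X$ is already fibrant when $X$ is a $1$-connected Kan complex. The
underlying fact, that such an $X$ is local for integral homology, is classical; see
\cite{B75}, or \cite[Corollary~4.73]{Hat} for the approach by obstruction theory.
We derive it directly from the Hurewicz and Whitehead theorems, borrowing the first
step of the plus construction of Kervaire and Quillen (compare \cite{Dr}).
Comonadicity follows in all three cases from a familiar splitting of equalizers of
pointed sets; the comonadicity of free algebra functors goes back to Barr
\cite{Barr}. For a related study of integral chains, in another framework for
descent, see \cite{BH}.

One further assertion of \cite{HK}, that the derived unit for the free abelian
comonad is always the Bousfield--Kan completion map, is false without a hypothesis.
Proposition~\ref{prop:BK} determines exactly when it holds.

Section~\ref{sec:examples} introduces the examples and proves that they are
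comonadic. Section~\ref{sec:model} proves the existence theorem and then returns to
the examples. Notation and the categorical results that we quote are collected in
the two appendices. No result of \cite{HK}, \cite{HKRS} or \cite{GKR} is used in
the proofs.

\section{Three comonads and their coalgebras}\label{sec:examples}

\subsection{The adjunctions}\label{sec:three}

Write $\sset$ for the category of pointed simplicial sets. The examples are the
following adjunctions $L:\sset\rightleftarrows\sM:R$.
\begin{enumerate}
\item[(i)] $\sM=\sAb$ is the category of simplicial abelian groups,
$LX=\tZ X=\Z X/\Z{*}$, and $R$ is the forgetful functor.
\item[(ii)] $\sM=\sset$, $LX=\Sigma^rX=X\wedge S^r$, and $R=\Omega^r$. Here $S^r$ is
the $r$-th smash power of a fixed simplicial circle.
\item[(iii)] $\sM$ is the category of symmetric spectra \cite{HSS},
$LX=\Sigma^\infty X$ has $k$-th level $X\wedge S^k$, and $R=\Omega^\infty$ is
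evaluation at level $0$.
\end{enumerate}

\subsection{Comonadicity}

\begin{lem}\label{lem:split}
Every functor defined on pointed sets preserves equalizers of coreflexive pairs.
\end{lem}

\begin{proof}
Let $f,g:X\to Y$ have a common retraction, and let $e:E\hookrightarrow X$ be their
equalizer. Define $s:X\to E$ to be the identity on $E$, and $t:Y\to X$ to be
$f^{-1}$ on $f(X)$, sending all other elements to the basepoint in both cases. If
$g(x)=f(x')$, then the retraction gives $x=x'$. Thus $g(x)\in f(X)$ exactly when
$x\in E$, and so
\[
se=\id,\qquad tf=\id,\qquad tg=es .
\]
These equations define a split equalizer, and every functor preserves them.
\end{proof}

\begin{thm}\label{thm:comonadic}
In each of the three examples, $L$ is faithful and $\Can:\sset\to\coalg$ is an
equivalence of categories.
\end{thm}

\begin{proof}
Faithfulness is clear for $\tZ$, and also for $\Sigma^\infty$, whose zeroth level is
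the identity functor. Two distinct maps of simplicial sets differ in all large
degrees, since degeneracies are injective. In all large degrees $S^r$ has a simplex
other than the basepoint, so $\Sigma^r$ is faithful too. A faithful functor reflects
monomorphisms and epimorphisms, and a map in $\sset$ that is both is invertible.
Hence $L$ reflects isomorphisms.

The $n$-simplices of $LX$, or of each of its levels in case (iii), are obtained by
applying a functor to the pointed set $X_n$. Equalizers are computed degreewise and
levelwise, so $L$ preserves equalizers of coreflexive pairs by
Lemma~\ref{lem:split}. Beck's theorem (Theorem~\ref{thm:beck}) now applies.
\end{proof}

\section{Model structures on categories of coalgebras}\label{sec:model}

In this section ``simplicial'' means enriched over $\sset$, and $A\wedge S$ denotes
the tensor of an object $A$ with a pointed simplicial set $S$. We write
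$\RLP(\cL)$ for the maps with the right lifting property against a class $\cL$.

\subsection{The existence theorem}

We first construct the factorizations.

\begin{prop}\label{prop:factor}
Let $U:\sC\to\sM$ be a colimit-preserving functor between locally presentable
categories, and let $(\cL,\cR)$ be an accessible weak factorization system on $\sM$.
Then $\big(U^{-1}\cL,\RLP(U^{-1}\cL)\big)$ is a weak factorization system on $\sC$.
\end{prop}

\begin{proof}
The class $U^{-1}\cL$ is closed under retracts, so by the retract argument we need
only factor a given map $f:X\to Y$. Write the accessible factorization of a map $g$
of $\sM$ as $g=\rho_g\lambda_g$, with middle object $Q(g)$.

Let $\sA$ be the locally presentable category $(X/\sC)/f$ of all factorizations
$X\xrightarrow{i}E\xrightarrow{p}Y$ of $f$. Define $P,T:\sA\to UX/\sM$ by
\[
PE=\big(UX\xrightarrow{Ui}UE\big),\qquad
TE=\big(UX\xrightarrow{\lambda_{Ui}}Q(Ui)\big).
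\]
The functor $P$ preserves colimits because $U$ does. The functor $T$ is accessible
because $Q$ is, filtered colimits in $\sA$ and $UX/\sM$ being computed in $\sC$ and
$\sM$. The maps $\rho_{Ui}$ form a natural transformation $\rho:T\to P$. A
\emph{cleavage} of $E$ is a map $s:PE\to TE$ in $UX/\sM$ with $\rho s=\id$.

Let $\sD$ be the category of pairs $(E,s)$, a morphism being a map $k:E\to E'$ of
$\sA$ with $s'\circ Pk=Tk\circ s$. By Lemma~\ref{lem:lp}, $\sD$ is locally
presentable, so it has a terminal object $(E,s)$. We claim that its underlying
factorization $f=pi$ is the one we want.

The cleavage exhibits $Ui$ as a retract of $\lambda_{Ui}$, so $Ui\in\cL$. Now
consider a lifting problem against $p$, as on the left, with $Uj\in\cL$.
\[
\xymatrix{A\ar[r]^a\ar[d]_j&E\ar[d]^p\\ B\ar[r]_b&Y}
\qquad\qquad\qquad
\xymatrix@C=3.5pc{UE\ar[r]^-{Tk\circ s}\ar[d]_{Uk}&Q(Ui')\ar[d]^{\rho}\\
UE'\ar@{=}[r]\ar@{-->}[ur]^{s'}&UE'}
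\]
Let $k:E\to E'=E\sqcup_AB$ be the pushout of $j$, and regard $E'$ as an object of
$\sA$ by means of $i'=ki$ and $p'=(p,b)$. The square on the right commutes, since
$\rho\circ Tk\circ s=Uk\circ\rho s=Uk$. Moreover $Uk\in\cL$, as it is a pushout of
$Uj$. A lift $s'$ therefore exists, and
$s'\circ Ui'=Tk\circ s\circ Ui=\lambda_{Ui'}$. Thus $s'$ is a cleavage and
$k:(E,s)\to(E',s')$ is a morphism of $\sD$.

Since $(E,s)$ is terminal, there is a morphism $q:(E',s')\to(E,s)$, and $qk=\id$.
As $pq=p'$, the composite $B\to E'\xrightarrow{q}E$ solves the lifting problem.
\end{proof}

\begin{prop}\label{prop:model}
Let $\sM$ be an accessible simplicial model category, and let $\sC$ be a locally
presentable category tensored over $\sset$. If $U:\sC\to\sM$ preserves colimits and
tensors and takes cofibrant values, then $\sC$ has a model structure left-induced
by $U$.
\end{prop}

\begin{proof}
Let $\Cof$ and $\WE$ be the classes of maps that $U$ sends to cofibrations and to
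weak equivalences, and let $\Fib=\RLP(\Cof\cap\WE)$. The class $\WE$ is closed under
retracts and has the 2-of-3 property. By Proposition~\ref{prop:factor}, the pairs
$(\Cof\cap\WE,\Fib)$ and $(\Cof,\RLP(\Cof))$ are weak factorization systems. It
remains to check that $\RLP(\Cof)=\Fib\cap\WE$.

Let $p:E\to Y$ lie in $\RLP(\Cof)$, which is contained in $\Fib$. Since $UY$ and
$UE$ are cofibrant, the maps $0\to Y$ and $E\sqcup E\to E\wedge\Delta^1_+$ lie in
$\Cof$. Lifting against the first gives a section $\sigma$ of $p$. Lifting against
the second gives a homotopy over $Y$ from $\id_E$ to $\sigma p$. Hence $Up$ is a
simplicial homotopy equivalence, and $p\in\WE$.

Conversely, factor $p\in\Fib\cap\WE$ as $qj$ with $j\in\Cof$ and $q\in\RLP(\Cof)$.
We have just seen that $q\in\WE$, so $j\in\Cof\cap\WE$. Then $j$ lifts against $p$,
which makes $p$ a retract of $q$.
\end{proof}

\begin{thm}[Hess--K\k{e}dziorek]\label{thm:existence}
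Let $L:\sN\rightleftarrows\sM:R$ be a simplicial Quillen adjunction between
accessible simplicial model categories, with comonad $\K$. Suppose that the
underlying object of every $\K$-coalgebra is cofibrant. Then $\coalg$ has a
simplicial model structure left-induced by $U:\coalg\to\sM$, and $\Can\dashv V$ is a
simplicial Quillen pair.
\end{thm}

\begin{proof}
The functor $K=LR$ is accessible, being a composite of adjoint functors between
locally presentable categories. Apply Lemma~\ref{lem:lp}(1) to $\id_{\sM}$ and $K$,
and then Lemma~\ref{lem:lp}(2) to each of the two coalgebra axioms. This shows that
$\coalg$ is locally presentable and that $U$ creates colimits.

The simplicial structure is the usual one. As $\K$ is a simplicial comonad, there
are natural maps $\tau:KA\wedge S\to K(A\wedge S)$ that are associative and unital
in $S$ and commute with the counit and comultiplication. Therefore
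\[
(A,\delta)\wedge S=\big(A\wedge S,\ \tau\circ(\delta\wedge S)\big)
\]
lifts the action of $\sset$ to $\coalg$. The lifted action preserves colimits in
each variable, so it has right adjoints in each variable. These make $\coalg$
enriched, tensored and cotensored, and $U$ preserves tensors.
Proposition~\ref{prop:model} provides the model structure. The pushout-product
axiom holds because it holds after applying $U$.

Since $U\Can=L$, the functor $\Can$ preserves cofibrations and acyclic
cofibrations. Simplicial naturality of $L\eta:L\to KL$ says that the canonical
isomorphism $LX\wedge S\cong L(X\wedge S)$ is a map of coalgebras. Thus $\Can$
preserves tensors. Consequently maps $S\to\Map(\Can X,Y)$ correspond naturally to
maps $X\wedge S\to VY$, and hence to maps $S\to\Map(X,VY)$. So the adjunction is
simplicial.
\end{proof}

\begin{rem}
As in \cite{HK}, we do not require the factorizations in a model category to be
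functorial, but ours are. Let $(u,v):f\to f'$ be a commutative square, and let
$(E,s)$ and $(E',s')$ be the terminal objects constructed for $f$ and $f'$. The
factorization $E\sqcup_XX'$ of $f'$ has a cleavage given by $s$ on $UE$ and by
$\lambda$ on $UX'$. Its morphisms to $(E',s')$ correspond to the maps $E\to E'$
compatible with $(u,v)$ and with the cleavages. So there is exactly one such map,
and uniqueness gives functoriality.
\end{rem}

\subsection{Homotopy in the three examples}

We give $\sset$ the Kan--Quillen model structure, $\sAb$ the projective one, and
symmetric spectra the projective stable one. These are combinatorial, hence
accessible, simplicial model categories, and the adjunctions of \S\ref{sec:three}
are simplicial Quillen pairs. Homology has integer coefficients.

\subsubsection{The derived unit and counit}

We need only the following information about $L$.

\begin{lem}\label{lem:detect}
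In each example, if $Lj$ is a cofibration, then $j$ is injective. If $Lj$ is a weak
equivalence, then $j$ is a homology isomorphism.
\end{lem}

\begin{proof}
Cofibrations are monomorphisms in all three model categories, and the faithful
functor $L$ reflects monomorphisms. In cases (i) and (ii), the second statement
follows from $\pi_n\tZ X=\widetilde H_n(X)$ and
$\widetilde H_{n+r}(\Sigma^rX)=\widetilde H_n(X)$. In case (iii), maps in the stable
homotopy category from $\Sigma^\infty X$ to the shifts of the Eilenberg--Mac\,Lane
spectrum of $\mathbb Q/\Z$ compute
\[
\widetilde H^n(X;\mathbb Q/\Z)=\operatorname{Hom}\big(\widetilde H_n(X),\mathbb Q/\Z\big),
\]
and $\operatorname{Hom}(-,\mathbb Q/\Z)$ reflects isomorphisms.
\end{proof}

The next lemma takes the place of the Postnikov towers. It uses two standard facts
about simply connected CW complexes: the Hurewicz map $\pi_2\to H_2$ is bijective,
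and a homology isomorphism between two such complexes is a homotopy equivalence
\cite[Theorem~4.32 and Corollary~4.33]{Hat}.

\begin{lem}\label{lem:extend}
Let $X$ be a $1$-connected Kan complex, and let $j:A\to B$ be an injective homology
isomorphism in $\sset$. Then every map $A\to X$ extends to $B$.
\end{lem}

\begin{proof}
Let $X'=X\sqcup_AB$. We must retract $X'$ onto $X$. We have
$H_*(X',X)=H_*(B,A)=0$, and in particular $X'$ is connected. Attach $2$-cells to
$|X'|$ to obtain a simply connected CW complex $Y$. Then
\[
H_*(Y,|X|)\cong H_*(Y,|X'|)
\]
is free abelian and concentrated in degree $2$. Because $H_1(X)=0$, the composite
$\pi_2(Y)\cong H_2(Y)\to H_2(Y,|X|)$ is onto. Lifting a basis, we get a wedge $W$ of
$2$-spheres and a pointed map $W\to Y$ that induces an isomorphism
$\widetilde H_*(W)\cong H_*(Y,|X|)$. By the five lemma,
\[
|X|\vee W\longrightarrow Y
\]
is a homology isomorphism. Both spaces are simply connected, so it is a homotopy
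equivalence.

Follow a homotopy inverse by the collapse of $W$. The resulting map $Y\to|X|$ is
homotopic to the identity on $|X|$, so by homotopy extension it can be deformed to a
retraction. Its restriction to $|X'|$ is adjoint to a map $X'\to\Sing|X|$ extending
the unit $X\to\Sing|X|$. The unit is an acyclic cofibration and $X$ is Kan, so the
unit has a retraction. The composite $X'\to\Sing|X|\to X$ is the required map.
\end{proof}

Recall that the derived unit at $X$ is the adjoint $X\to VY$ of any weak equivalence
$\Can X\to Y$ with $Y$ fibrant.

\begin{thm}[Hess--K\k{e}dziorek]\label{thm:unit}
In each of the three examples, $\coalg$ has a model structure left-induced by $U$,
for which $\Can\dashv V$ is a simplicial Quillen pair. The derived counit is an
isomorphism at every fibrant coalgebra, and the derived unit is a weak equivalence
at every $1$-connected pointed simplicial set.
\end{thm}

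\begin{proof}
By Theorem~\ref{thm:comonadic}, the underlying object of a coalgebra has the form
$LX$ and is therefore cofibrant. So Theorem~\ref{thm:existence} applies. Every
object of $\sset$ is cofibrant, so the derived counit at a fibrant coalgebra is the
ordinary counit. This is invertible because $\Can$ is an equivalence.

Let $X$ be $1$-connected, and choose an acyclic cofibration $X\to\widehat X$ to a
Kan complex. Any acyclic cofibration of coalgebras is isomorphic to one of the form
$\Can j$, and $j$ is then an injective homology isomorphism by
Lemma~\ref{lem:detect}. Since $\Can$ is fully faithful, Lemma~\ref{lem:extend} shows
that $\Can\widehat X$ is fibrant. As $\Can$ is left Quillen,
$\Can X\to\Can\widehat X$ is a fibrant replacement. The derived unit is therefore
$X\to V\Can\widehat X\cong\widehat X$, the weak equivalence that we chose.
\end{proof}

For the rest of the section we take $L=\tZ$. Call a pointed simplicial set or a
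coalgebra \emph{$1$-reduced} if it is trivial in degrees $0$ and $1$. The Quillen
equivalence of \cite{HK} between such objects also follows quickly.

\begin{cor}
The categories of $1$-reduced pointed simplicial sets and of $1$-reduced coalgebras
have model structures left-induced by their inclusions into $\sset$ and $\coalg$.
The functor $\Can$ restricts to an equivalence between them, which is a Quillen
equivalence.
\end{cor}

\begin{proof}
Since $\tZ X$ is $1$-reduced exactly when $X$ is, $\Can$ restricts to an
equivalence. The $1$-reduced $X$ are those for which the identity of $X_1$ equals
the constant map. By Lemma~\ref{lem:lp}(2) they form a locally presentable category
$\sC$, closed under colimits, and $\sC$ is clearly closed under tensors. Apply
Proposition~\ref{prop:model} to the inclusion $\sC\to\sset$ and to
$\tZ:\sC\to\sAb$. This gives the two model structures, the second transported along
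$\Can$. In both, the cofibrations are the injections. The weak equivalences agree by
Whitehead's theorem, so the two structures coincide.
\end{proof}

\subsubsection{Comparison with Bousfield--Kan completion}

Under $\Can$, the cofibrations of $\coalg$ are the injections and the weak
equivalences are the homology isomorphisms. This is Bousfield's homology-local model
structure \cite{B75}. Recall that $X$ is \emph{$\Z$-good} if its completion map
$X\to\Z_\infty X$ is a homology isomorphism. This is so for all $1$-connected $X$
\cite{BK}.

\begin{prop}\label{prop:BK}
The derived unit at $X$ agrees with $X\to\Z_\infty X$, up to weak equivalence under
$X$, if and only if $X$ is $\Z$-good.
\end{prop}

\begin{proof}
Since $\Can$ is an equivalence, it sends the derived unit to a fibrant replacement
map. The derived unit is thus always a homology isomorphism, which proves
necessity.

For sufficiency, recall that the completion map is modelled by
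\[
c:X\to H=\holim_{\Delta}(R\tZ)^{\bullet+1}X
\]
\cite[I.4.2, X.4.10, XI.4.4]{BK}. For every simplicial abelian group $A$, the
coalgebra $\Can RA$ is cofree on the fibrant object $A$, so it is fibrant. The
simplicial equivalence $\Can$ preserves $\holim$. In a simplicial model category the
homotopy limit of a diagram of fibrant objects is fibrant
\cite[Theorem~18.5.2]{Hir}, so $\Can H$ is fibrant. If $X$ is $\Z$-good, then
$\Can c$ is a fibrant replacement and $c$ is the derived unit.
\end{proof}

\begin{rem}
Neither $\mathbb RP^2$ \cite{BK} nor $S^1\vee S^1$ \cite{B77} is $\Z$-good; see
\cite[\S1]{IM} for the history. The hypothesis therefore cannot be dropped. The
argument in \cite{HK} uses extra codegeneracies to show that a coalgebra is weakly
equivalent to the totalization of its cobar resolution. These exist after applying
$U$, but $U$ need not commute with totalization.
\end{rem}

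\appendix

\section{Coalgebras and comonadicity}

\subsection{Notation and Beck's theorem}

An adjunction $L:\sN\rightleftarrows\sM:R$ with unit $\eta$ and counit $\epsilon$
gives a comonad $\K=(K,\Delta,\epsilon)$, where $K=LR$ and $\Delta=L\eta R$. A
\emph{coalgebra} is an object $A$ of $\sM$ with a map $\delta:A\to KA$ such that
$\epsilon_A\delta=\id$ and $\Delta_A\delta=K\delta\circ\delta$. Morphisms of
coalgebras are the maps commuting with $\delta$. The forgetful functor
$U:\coalg\to\sM$ has as right adjoint the cofree functor $A\mapsto(KA,\Delta_A)$.

The comparison functor is $\Can X=(LX,L\eta_X)$, so that $U\Can=L$ and $\Can RA$ is
cofree on $A$. When $\sN$ has equalizers, $\Can$ has a right adjoint $V$, which
sends $(A,\delta)$ to the equalizer of $R\delta,\eta_{RA}:RA\to RKA$. A parallel
pair of maps is \emph{coreflexive} if the two maps have a common retraction.

\begin{thm}[Beck; dual to {\cite[\S3.5]{BW}}]\label{thm:beck}
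If $\sN$ has equalizers of coreflexive pairs, and $L$ preserves them and reflects
isomorphisms, then $\Can$ is an equivalence of categories.
\end{thm}

\section{Accessibility techniques}

\subsection{Definitions and closure properties}

A functor is \emph{accessible} if it preserves $\kappa$-filtered colimits for some
regular cardinal $\kappa$. A weak factorization system on a locally presentable
category is \emph{accessible} if it has a functorial factorization whose middle
object is an accessible functor on the arrow category. A model category is
\emph{accessible} if it is locally presentable and both of its weak factorization
systems are accessible. A model structure is \emph{left-induced} by $U$ if its
cofibrations and weak equivalences are the maps that $U$ sends to cofibrations and
weak equivalences.

We use the following textbook facts \cite{AR}. A category is locally presentable if
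and only if it is accessible and cocomplete. It is then complete, and its slice and
coslice categories are locally presentable. Between locally presentable categories,
left and right adjoints are accessible, and colimit-preserving functors have right
adjoints.

Given functors $P,T:\sA\to\sB$, their \emph{inserter} is the category of pairs
$(A,\,s:PA\to TA)$, with morphisms the maps of $\sA$ commuting with $s$. Given
natural transformations $\varphi,\psi:P\to T$, their \emph{equifier} is the full
subcategory of $\sA$ on the objects $A$ with $\varphi_A=\psi_A$. If $\sA$, $\sB$,
$P$ and $T$ are accessible, then so are the inserter and the equifier. This result
of Makkai and Par\'e \cite{MP} appears as
\cite[Theorem~2.72 and Lemma~2.76]{AR}.

\begin{lem}\label{lem:lp}
Let $P,T:\sA\to\sB$ be functors between locally presentable categories, with $P$
colimit-preserving and $T$ accessible. Each of the following categories is locally
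presentable, and its forgetful functor to $\sA$ creates colimits:
\begin{enumerate}
\item the inserter of $P$ and $T$;
\item the equifier of any two natural transformations $P\to T$.
\end{enumerate}
\end{lem}

\begin{proof}
Both categories are accessible, so it suffices to treat colimits. Take a diagram in
either one, and let $A=\colim A_\alpha$ in $\sA$, so that $PA=\colim PA_\alpha$. In
case (1), the composites $PA_\alpha\to TA_\alpha\to TA$ induce the unique compatible
map $PA\to TA$, and this makes $A$ the colimit in the inserter. In case (2), the two
maps $PA\to TA$ agree on each $PA_\alpha$, so they are equal.
\end{proof}

\end{document}
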